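# The capacity region of the noncoherent MIMO multiple-access channel to within a constant gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the block-fading multiple-access channel in which no terminal knows the fading. Its degrees-of-freedom region has been open in general, even for i.i.d. Rayleigh fading. We determine it, and we prove more: an explicit formula gives the whole capacity region to within a gap independent of the users' powers. The result holds for any numbers of users and antennas, any coherence time, arbitrarily unequal powers, and any fading law with finite second moment and finite differential entropy. A triangular signalling scheme with random power levels attains the formula. The converse turns the random-projection argument that Kowshik and Polyanskiy used for achievability into a count of the outputs compatible with a known interferer.

## 1. The problem

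There are $K$ users. User $k$ has $M_k$ antennas, $M=\sum_kM_k$, and the receiver has $N$ antennas. In each coherence block of $T$ symbols the receiver sees
$$
Y=\sum_{k=1}^K X_kH_k+Z=XH+Z,
$$
where $X_k\in\mathbb C^{T\times M_k}$, $X=[X_1,\dots,X_K]$ and $H\in\mathbb C^{M\times N}$. The noise $Z$ has i.i.d. $\mathcal{CN}(0,1)$ entries. The matrices $H$ and $Z$ are independent of each other and of $X$, and are drawn afresh in each block. Only the law of $H$ is known. We assume *generic fading*:
$$
\mathbb E\|H\|^2<\infty,\qquad h(H)>-\infty .
$$
This includes Rayleigh and Rician fading with any nonsingular spatial correlation.

User $k$ may spend energy $TP_k$ per block on average. Let $\mathcal C$ be the capacity region, in **nats per block**.

Throughout, $\|\cdot\|$ is the Frobenius norm, $h$ is differential entropy, $\mathbb H$ is Shannon entropy, and logarithms are natural. The symbol $O(1)$ denotes a quantity bounded in absolute value in terms of $T,N,M_1,\dots,M_K$ and the law of $H$. The bound never depends on the powers.

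### Previous results

For one user the model goes back to Marzetta and Hochwald [2]. Zheng and Tse [3] showed that Rayleigh fading gives $m(1-m/T)$ degrees of freedom (DoF), where $m=\min(M,N,\lfloor T/2\rfloor)$. Sharper high-SNR expansions are known for long coherence times [3, 4] and for $T=1$ [5]. Ngo, Yang and Guillaud [10] extended the DoF formula to generic fading. Sebastian and Diggavi [11] treated unequal link strengths for single-user SIMO, MISO and symmetric $2\times2$ channels.

For several users, the best results I know are the following.

- Shamai and Marzetta [6] studied the sum capacity and conjectured that $T$ single-antenna users suffice to attain it. Devassy et al. [7] gave finite-SNR bounds on the sum capacity.
- Fadel and Nosratinia [8] gave a pilot-based inner bound and a cooperative outer bound on the DoF region. These determine the sum DoF, but the whole region only in some cases.
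- Ngo, Yang and Guillaud [9] determined the DoF region for **two single-antenna users with equal powers**.

The conclusion of [10] poses the DoF region of the MIMO multiple-access channel as an open problem, "not known even for the IID Rayleigh block fading case." The obstacle identified there is interference. A decoded user cannot be subtracted, because its fading is unknown, so it remains as coloured noise.

## 2. Results

Put $\ell_k=\lfloor\log\max(1,P_k)\rfloor$. A *schedule* is a list $\kappa=(\kappa_1,\dots,\kappa_n)$ of users with $P_k\ge1$, where $0\le n\le T$ and user $k$ appears at most $M_k$ times. Each entry stands for one antenna.

Given weights $w\in\mathbb R_+^K$, let $W_j$ be the sum of the $\min(j,N)$ largest of $w_{\kappa_1},\dots,w_{\kappa_j}$, with $W_0=0$. Define
$$
u_j=W_j-W_{j-1},\qquad g_j=(T-j)u_j-W_{j-1},
$$
and
$$
\boxed{\ \Phi(w)=\max_\kappa\ \sum_{j=1}^n u_j\log\sum_{a=0}^{\ell_{\kappa_j}}e^{a g_j/u_j}\ }\tag{1}
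$$
A term with $u_j=0$ is read as $0$.

A *triangular input* is specified by a schedule and laws $p_j$ on $\{0,\dots,\ell_{\kappa_j}\}$. The $j$-th scheduled antenna sends
$$
x_j=\sqrt{e^{a_j}/T}\;\big(\underbrace{0,\dots,0}_{j-1},\,1,\,L_{j+1,j},\dots,L_{T,j}\big)^{\mathsf T},\tag{2}
$$
where $a_j\sim p_j$ and $L_{ij}\sim\mathcal{CN}(0,1)$ are all independent. The other antennas are silent. Since $\mathbb E\|x_j\|^2\le P_{\kappa_j}$ and $n\le T$, the power constraints hold.

Let $\mathcal C_\triangle$ be the closed convex hull of the rates achieved by triangular inputs with successive decoding. Let $\overline{\mathcal C}$ be the closure of the set of $R\ge0$ such that
$$
\sum_{k\in S}R_k\le I(X_S;Y\mid X_{S^c})\qquad\text{for all }S\subseteq[K]
$$
for some joint law of $X$ with $\mathbb E\|X_k\|^2\le TP_k$. Here the users' inputs may be dependent. The multiple-access coding theorem and the cut-set bound [13] give
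$$
\mathcal C_\triangle\subseteq\mathcal C\subseteq\overline{\mathcal C}.
$$
The region $\overline{\mathcal C}$ remains an outer bound when the outputs of past blocks are fed back.

**Theorem 1.** There is a constant $c$, depending only on $T,N,M_1,\dots,M_K$ and the law of $H$, such that for all powers and all $w\in\mathbb R_+^K$,
$$
\Phi(w)-c\|w\|_\infty\le\sup_{R\in\mathcal C_\triangle}w\cdot R\le\sup_{R\in\overline{\mathcal C}}w\cdot R\le\Phi(w)+c\|w\|_\infty .
$$
Moreover, if $R\in\overline{\mathcal C}$, then $\big((R_k-2c)^+\big)_k\in\mathcal C_\triangle$.

Thus triangular inputs are optimal to within $2c/T$ nats per symbol per user. Feedback of past blocks gains no more than that.

**Corollary 2 (DoF region).** Let $P_k=P^{\alpha_k}$ with $\alpha_k\ge0$. As $P\to\infty$, the region $\mathcal C/(T\log P)$ converges to
$$
\Big\{d\ge0:\ T\,w\cdot d\le\max_\kappa\sum_j\alpha_{\kappa_j}g_j^+\ \text{ for all }w\ge0\Big\}.
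$$
If all $\alpha_k=1$, this is the convex hull of the points
$$
\Big(1-\frac{m_1+\dots+m_K}{T}\Big)(m_1,\dots,m_K),\tag{3}
$$
over integers $0\le m_k\le M_k$ with $\sum_km_k\le\min(N,\lfloor T/2\rfloor)$.

Formula (3) settles the problem posed in [10]. Its points are those achieved by orthogonal pilots, so the new content is the converse.

With unequal powers the triangular scheme can do better. Take two single-antenna users with $N\ge2$, $T\ge3$ and $\alpha_1>\alpha_2$. The schedule $(1,2)$ gives
$$
Td=\big((T-1)\alpha_1-\alpha_2,\ (T-2)\alpha_2\big),
$$
whereas two orthogonal pilots give $\big((T-2)\alpha_1,(T-2)\alpha_2\big)$.

**Corollary 3 (second-order term).** If all powers equal $P\ge e$, the sum capacity per block is
$$
m(T-m)\log P+\chi\log\log P+O(1),\qquad m=\min(M,N,\lfloor T/2\rfloor).
$$
Here $\chi=1$ if $T$ is odd and $T<2\min(M,N)$, and $\chi=0$ otherwise.

**Corollary 4 (number of active antennas).** Using at most $T$ antennas in each block suffices to approach all of $\mathcal C$ within a constant. For every $T$ and $N$, this fails with $T-1$ in place of $T$, already for $T$ single-antenna users.

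### The method

Kowshik and Polyanskiy [1] handle unknown fading by projecting onto subspaces spanned by codewords, building on [12]. Their key observation (Claim 1 of [1]) is that, after the correct users are projected out, the fraction of the remaining energy captured by a random subspace has a Beta law. They use its tail to show that false subspaces rarely fit the output.

We use the same observation for a converse. Iterating it along a random orthonormal basis gives matching upper and lower bounds on the probability that a random ellipsoid contains a given one. A ratio of two such probabilities bounds the volume of outputs compatible with a known interferer, whatever the interferer's eigenvalues. This removes the coloured-noise obstacle. A greedy rule then matches an arbitrary input with a schedule.

## 3. Preliminaries

If $D$ takes values in $\mathbb Z^q$, Gibbs' inequality and $\sum_{z\in\mathbb Z}e^{-|z|}<e$ give
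$$
\mathbb H(D)\le\mathbb E\|D\|_1+q.\tag{4}
$$

The next lemma is standard; compare [5, 9].

**Lemma 5.** Let $G$ be a complex random vector of dimension $O(1)$, and let $\mathcal F$ be side information. Suppose $\mathbb E\|G\|^2=O(1)$ and $h(G\mid\mathcal F)=O(1)$. Let $U$ be an $\mathcal F$-measurable matrix with $q\ge1$ orthonormal rows. Then
$$
h(UG\mid\mathcal F)=O(1),\qquad \mathbb E\big|\log\|UG\|\big|=O(1).
$$

*Proof.* Complete $U$ to a unitary matrix by rows $U'$. The entropies $h(UG\mid\mathcal F)$ and $h(U'G\mid\mathcal F)$ are bounded above because the second moment is bounded. Their sum is at least $h(G\mid\mathcal F)$, so both are also bounded below.

Apply Gibbs' inequality with the density on $\mathbb C^q$ proportional to $\max(1,\|z\|^{-1})e^{-\|z\|^2}$. It gives
$$
\mathbb E\log^+(1/\|UG\|)\le O(1)-h(UG)\le O(1).
$$
The second moment bounds $\mathbb E\log^+\|UG\|$. ∎

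Put $\Sigma=I+XX^*$ and $G=\binom HZ$. Then $Y=[X\ \,I]\,G=\Sigma^{1/2}UG$, where $U=\Sigma^{-1/2}[X\ \,I]$ has orthonormal rows. Lemma 5, applied to the vectorization of $G$ with side information $X$, gives
$$
h(Y\mid X)=N\,\mathbb E\log\det\Sigma+O(1).\tag{5}
$$

### The value of a schedule on a cut

For a schedule $\kappa$ and a set $S\subseteq[K]$, put
$$
\nu_j=\min\big(N,\ \#\{i\le j:\kappa_i\in S\}\big),\qquad\delta_j=\nu_j-\nu_{j-1}\in\{0,1\}.
$$
For laws $p=(p_j)$, with $a_j\sim p_j$, define
$$
F_S(\kappa,p)=\sum_{j=1}^n\Big[\big((T-j)\delta_j-\nu_{j-1}\big)\mathbb Ea_j+\delta_j\mathbb H(p_j)\Big].\tag{6}
$$

Theorem 1 will follow from two propositions.

**Proposition A (converse).** For every joint input law satisfying the power constraints, there are a random schedule $\kappa$ and laws $p^\kappa_j$ on $\{0,\dots,\ell_{\kappa_j}\}$ such that, simultaneously for all $k\in[K]$,
$$
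I(X_{[k]};Y\mid X_{[k]^c})\le\mathbb E_\kappa F_{[k]}(\kappa,p^\kappa)+O(1).
$$

**Proposition B (achievability).** For every triangular input and every $S\subseteq[K]$,
$$
I(X_S;Y\mid X_{S^c})\ge F_S(\kappa,p)-O(1).
$$

## 4. Counting outputs with the Beta law

Let $A\succeq I$ be a Hermitian $T\times T$ matrix with eigenvalues $\lambda_1\ge\dots\ge\lambda_T$. Its *level vector* is $\sigma=(\lfloor\log\lambda_i\rfloor)_i$. Its *profile* is
$$
s(t)=\#\{i:\lambda_i\ge e^t\}=\#\{i:\sigma_i\ge t\},\qquad t=1,2,\dots
$$
In general, a profile is a nonincreasing, eventually zero sequence in $\{0,\dots,T\}$. Profiles correspond bijectively to nonincreasing vectors in $\mathbb Z_{\ge0}^T$. If profiles $s,b$ have level vectors $\sigma,\eta$, counting in two ways gives
$$
\sum_tb(t)=\sum_i\eta_i,\qquad\sum_t\big(b(t)-s(t)\big)^+=\sum_i(\eta_i-\sigma_i)^+,
$$
$$
\sum_ts(t)\big(T-b(t)\big)=\sum_{i,j}(\sigma_i-\eta_j)^+.\tag{7}
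$$
In particular, the correspondence preserves $\ell^1$ distance. We often omit the argument $t$.

**Lemma 6.** Let $A\succeq I$ have profile $s$. Let $b\ge s$ be a profile with level vector $\eta$. Put $\Lambda=\operatorname{diag}(e^{\eta_1},\dots,e^{\eta_T})$ and $\gamma=4eT^4$. If $V$ is a Haar unitary matrix, then
$$
\mathbb P\big[\operatorname{tr}(\Lambda^{-1}V^*AV)\le\gamma\big]=\exp\Big(-\sum_ts\,(T-b)+O(1)\Big).
$$

*Proof.* By unitary invariance we may take $A$ diagonal. The trace is then
$$
\sum_{i,j}\lambda_ie^{-\eta_j}|V_{ij}|^2 .
$$
Let $\sigma$ be the level vector of $A$. Fix $\beta\in\{1,\gamma\}$ and put
$$
\varepsilon_{ij}=\beta e^{\eta_j-\sigma_i},\qquad D_i=\{j:\varepsilon_{ij}\le 1/(4T^2)\}.
$$
Let $E_i$ be the event that $|V_{ij}|^2\le\varepsilon_{ij}$ for all $j\in D_i$.

Since $\sigma$ is nonincreasing, $D_1\supseteq D_2\supseteq\cdots$. For $j\le i$ we have $\eta_j\ge\eta_i\ge\sigma_i$, so $D_i\subseteq\{i+1,\dots,T\}$.

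Condition on the first $i-1$ rows of $V$, and suppose $E_1,\dots,E_{i-1}$ hold. Row $i$ is uniform on the unit sphere of their orthogonal complement, which has dimension $d=T-i+1$. Put $q=|D_i|\le d-1$. If $q=0$ then $E_i$ holds trivially, so suppose $q\ge1$.

Let $z_l\in\mathbb C^q$ be row $l$ restricted to $D_i$. For $l<i$ we have $\|z_l\|^2\le1/(4T)$, because $D_i\subseteq D_l$. Let $\pi$ be the restriction map from the orthogonal complement to $\mathbb C^q$. Then
$$
\Gamma:=\pi\pi^*=I-\sum_{l<i}z_lz_l^*,\qquad\tfrac34I\preceq\Gamma\preceq I .
$$
So $\Gamma^{-1/2}\pi$ has orthonormal rows, and $z_i=\Gamma^{1/2}\xi$, where $\xi$ is distributed as $q$ coordinates of a uniform unit vector in $\mathbb C^d$.

The vector $\xi$ is isotropic and $\|\xi\|^2\sim\mathrm{Beta}(q,d-q)$. Its density on the unit ball is therefore proportional to $(1-\|\xi\|^2)^{d-q-1}$. This is bounded above, since $q\le d-1$. On $E_i$ we have $\|\xi\|^2\le1/3$, and there the density is also bounded below. Hence the conditional probability of $E_i$ is $e^{O(1)}\prod_{j\in D_i}\varepsilon_{ij}$.

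Multiplying over $i$ gives
$$
\mathbb P\Big[\bigcap_iE_i\Big]=e^{O(1)}\prod_i\prod_{j\in D_i}\varepsilon_{ij}
=\exp\Big(-\sum_{i,j}(\sigma_i-\eta_j)^++O(1)\Big).\tag{8}
$$
The last step uses $(\sigma_i-\eta_j)^+=O(1)$ for $j\notin D_i$.

If the trace is at most $\gamma$, then all the $E_i$ hold with $\beta=\gamma$. Conversely, suppose all the $E_i$ hold with $\beta=1$. Then each term of the trace is at most $e|V_{ij}|^2/\varepsilon_{ij}\le4eT^2$, so the trace is at most $\gamma$. Now apply (8) and (7). ∎

**Lemma 7.** Let $A\succeq I$ have profile $s$. For a profile $b\ge s$, let
$$
\Omega(A,b)=\{y\in\mathbb C^{T\times N}:A+yy^*\text{ has profile }b\}.
$$
Then
$$
\log\operatorname{vol}\Omega(A,b)\le\sum_t\big[(T-b)(b-s)+Nb\big]+O(1).
$$

*Proof.* Use $\Lambda,V,\gamma$ from Lemma 6, and write $\tau(B)=\operatorname{tr}(\Lambda^{-1}V^*BV)$. We estimate
$$
J=\int_{\mathbb C^{T\times N}}\mathbb P\big[\tau(A+yy^*)\le\gamma\big]\,dy
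$$
in two ways.

For $y\in\Omega(A,b)$, apply Lemma 6 to the matrix $A+yy^*$. This gives
$$
J\ge\operatorname{vol}\Omega(A,b)\,\exp\Big(-\sum_tb\,(T-b)-O(1)\Big).
$$

On the other hand, $\tau(A+yy^*)\le\gamma$ implies both $\tau(A)\le\gamma$ and $\|\Lambda^{-1/2}V^*y\|^2\le\gamma$. For each $V$, the second condition defines an ellipsoid of volume $e^{O(1)}(\det\Lambda)^N$. Fubini's theorem and Lemma 6, now applied to $A$, give
$$
J\le\exp\Big(-\sum_ts\,(T-b)+N\sum_tb+O(1)\Big).
$$
Comparing the two bounds proves the lemma. ∎

The exponent $\sum_t(T-b)(b-s)$ is analogous to the one in Birkhoff's count of subgroups of a finite abelian $p$-group [15], which suggested the statement.

## 5. The converse

### 5.1 One cut

**Lemma 8.** Let $X$ have finite second moment, and let $S\subseteq[K]$. Let $r$ and $s$ be the profiles of $\Sigma=I+XX^*$ and $A=I+X_{S^c}X_{S^c}^*$. Let $\rho$ and $\mu$ be profiles that are functions of $X$ and take finitely many values, with $\mu\le N$. Let $B$ be the number of $t$ at which the condition
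$$
\rho(t)=r(t)\quad\text{and}\quad\mu(t)\ge\min\big(N,r(t)-s(t)\big)\tag{9}
$$
fails. Then
$$
I(X_S;Y\mid X_{S^c})\le\mathbb E\sum_t(T-\rho)\mu+\mathbb H(\mu)+O(1+\mathbb EB).
$$

*Proof.* Let $b$ be the profile of $A+YY^*$. Since $YY^*$ is positive semidefinite of rank at most $N$, eigenvalue interlacing gives $s\le b\le s+N$.

Given $X_{S^c}$ and $b$, the output lies in $\Omega(A,b)$. Hence
$$
h(Y\mid X_{S^c})\le\mathbb H(b\mid X_{S^c})+\mathbb E\log\operatorname{vol}\Omega(A,b).
$$

The profile $b^*=\min(s+\mu,T)$ is determined by $X_{S^c}$ and $\mu$. Apply (4) to the difference of the level vectors of $b$ and $b^*$. This gives
$$
\mathbb H(b\mid X_{S^c})\le\mathbb H(\mu)+\mathbb E\sum_t|b^*-b|+T.
$$
By (5), $h(Y\mid X)=N\,\mathbb E\sum_tr+O(1)$. Together with Lemma 7, these bounds yield
$$
I(X_S;Y\mid X_{S^c})\le\mathbb H(\mu)+\mathbb E\sum_tQ(t)+O(1),
$$
where
$$
Q=(T-b)(b-s)-N(r-b)+|b^*-b|.
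$$

Consider a level $t$ at which (9) holds and $b\le r$. Put $x=b-s$. Then
$$
0\le x\le\min(N,r-s)\le\mu\le N,
$$
so $b^*-b=\min(\mu-x,\,T-b)\ge0$. Expanding,
$$
(T-r)\mu-Q=(T-r)(\mu-x)+(N-x)(r-b)-\min(\mu-x,\,T-b).
$$
The first two terms are products of nonnegative integers.

- If $r<T$, the first term is at least $\mu-x$.
- If $r=T$, the second term is at least $\min(N-x,T-b)\ge\min(\mu-x,T-b)$.

In both cases $Q\le(T-r)\mu=(T-\rho)\mu$.

At every other level we use $Q\le T^2+NT+T$ and $(T-\rho)\mu\ge0$. It remains to count the levels with $b>r$. Since $Y=[X\ \,I]\,G$ and $A\preceq\Sigma$, we have $A+YY^*\preceq(1+\|G\|^2)\Sigma$. Therefore
$$
\sum_t(b-r)^+\le T\big(1+\log(1+\|G\|^2)\big),
$$
and the right side has expectation $O(1)$. ∎

### 5.2 Proof of Proposition A

Let $r$ be the profile of $\Sigma$. Let $s_k$ be the profile of $A_k=I+\sum_{i>k}X_iX_i^*$, so that $s_K=0$. Put
$$
M_{\le k}(t)=\sum_{i\le k:\ \ell_i\ge t}M_i .
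$$
Call a level $t\ge1$ *good* if
$$
r(t)\le s_k(t)+M_{\le k}(t)\qquad\text{for all }k\in[K].\tag{10}
$$

**Step 1: the expected number of levels that are not good is $O(1)$.** Suppose that

1. $t\ge2$ and $s_k(t-1)=s_k(t)$ for all $k$;
2. $\|X_i\|^2\le e^t/(2K)$ for every $i$ with $\ell_i<t$.

Then $\Sigma$ is the sum of $A_k$, a matrix of rank at most $M_{\le k}(t)$, and a matrix of operator norm at most $e^t/2$. Since $e^t/2\ge e^{t-1}$, Weyl's inequalities give $r(t)\le s_k(t-1)+M_{\le k}(t)$. So $t$ is good.

Condition 1 fails at no more than $1+KT$ levels. By Markov's inequality and $P_i\le e^{\ell_i+1}$, the expected number of levels at which condition 2 fails is at most
$$
\sum_i\sum_{t>\ell_i}2KTP_ie^{-t}=O(1).
$$

**Step 2: a greedy schedule.** Fix $X$. A good level $t>\max_i\ell_i$ has $r(t)=0$, by (10) with $k=K$.

Start with an empty list and scan the remaining good levels in decreasing order. At level $t$, append entries until the list has length $r(t)$. Each new entry is the *smallest* index $i$ that has $\ell_i\ge t$ and has been used fewer than $M_i$ times. Such an index exists, because $r(t)\le M_{\le K}(t)$.

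This produces a schedule $\kappa$. Let $a_j$ be the level at which entry $j$ was appended. Then $a_1\ge a_2\ge\cdots$ and $1\le a_j\le\ell_{\kappa_j}$. The profile $\rho(t)=\#\{j:a_j\ge t\}$ equals $r(t)$ at every good level.

We claim that *at most $s_k(t)$ of the first $\rho(t)$ entries exceed $k$.* Suppose some do. Let the last of them be entry $j$, appended at the good level $t'\ge t$. By the greedy rule, exactly $M_{\le k}(t')$ entries from $[k]$ precede it. The number in question is therefore
$$
j-M_{\le k}(t')\le r(t')-M_{\le k}(t')\le s_k(t')\le s_k(t).
$$

**Step 3: apply Lemma 8.** Fix $k$, and take $\nu_j,\delta_j$ for the set $S=[k]$. Put
$$
\mu(t)=\nu_{\rho(t)}=\sum_j\delta_j\mathbf 1\{a_j\ge t\}.
$$
By Step 2, condition (9) holds at every good level. By Step 1, $\mathbb EB=O(1)$.

Since $(T-j)\nu_j-(T-j+1)\nu_{j-1}=(T-j)\delta_j-\nu_{j-1}$, telescoping gives
$$
\sum_t(T-\rho)\mu=\sum_ja_j\big((T-j)\delta_j-\nu_{j-1}\big).
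$$

Let $p_j^\kappa$ be the conditional law of $a_j$ given $\kappa$. Neither $\kappa$ nor these laws depend on $k$. The profile $\mu$ is determined by $\kappa$ and by those $a_j$ with $\delta_j=1$. There are $O(1)$ schedules, so
$$
\mathbb H(\mu)\le O(1)+\mathbb E_\kappa\sum_j\delta_j\mathbb H(p_j^\kappa).
$$
Substituting the last two displays into Lemma 8 proves Proposition A. ∎

## 6. Proof of Proposition B

Let $f_j\in\mathbb C^N$ be the row of $H$ belonging to the $j$-th scheduled antenna. In a chain-rule expansion of $h(H)$ every term is bounded above, so every term is finite. Thus $h(f_j\mid f_1,\dots,f_{j-1})=O(1)$, and Lemma 5 applies to $f_j$ given the earlier rows.

Put $\theta_j=\sqrt{e^{a_j}/T}$. For $j>n$ set $a_j=\delta_j=0$ and $\nu_j=\nu_n$. Write $y_i,z_i$ for the rows of $Y,Z$. By (2),
$$
y_i=\sum_{j\le\min(i-1,n)}L_{ij}\theta_jf_j+\xi_i,\qquad
\xi_i=\begin{cases}\theta_if_i+z_i,&i\le n,\\ z_i,&i>n.\end{cases}
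$$
We will show that
$$
h(y_i\mid y_1,\dots,y_{i-1},X_{S^c})\ge\sum_{j<i}\delta_j\mathbb Ea_j+(N-\nu_{i-1})\mathbb Ea_i+\delta_i\mathbb H(a_i)-O(1).\tag{11}
$$

Fix $i$, and let $J=\{j<i:\delta_j=1\}$. Then $|J|=\nu_{i-1}\le N$, and the antennas in $J$ belong to users in $S$. Let $\mathcal F$ consist of:

- the inputs $X_{S^c}$;
- all $a_j,f_j,z_j$ with $j<i$;
- the first $i-1$ rows of $L$, and the entries $L_{ij}$ with $j\notin J$.

Then $\mathcal F$ determines $y_1,\dots,y_{i-1}$, so it suffices to bound $h(y_i\mid\mathcal F)$ from below. Note that $(L_{ij})_{j\in J}$ is independent of $(\mathcal F,\xi_i)$.

The span of $\{f_j:j\in J\}$ has dimension $|J|$ almost surely. Use a prime for orthonormal coordinates in this span, and a double prime for orthonormal coordinates in its orthogonal complement. Given $\mathcal F$, the vectors $y_i''$ and $\xi_i''$ differ by a known vector. Hence
$$
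h(y_i\mid\mathcal F)\ge h(y_i'\mid\xi_i,\mathcal F)+h(\xi_i''\mid\mathcal F).\tag{12}
$$
A term of dimension zero is read as $0$.

**The first term of (12).** Given $(\xi_i,\mathcal F)$, the vector $y_i'$ is Gaussian. Its covariance has determinant $\prod_{j\in J}\theta_j^2d_j^2$, where $d_j$ is the distance from $f_j$ to the span of $\{f_l:l\in J,\ l<j\}$. That span has dimension less than $N$, so Lemma 5 gives $\mathbb E|\log d_j|=O(1)$. The first term is therefore $\sum_{j\in J}\mathbb Ea_j+O(1)$.

**The second term of (12).** If $|J|=N$, the term is $0$ and $\delta_i=0$. If $i>n$, it is $O(1)$. In both cases (11) follows.

Otherwise let $\zeta=f_i''$. Conditioning on the independent noise $z_i$ gives
$$
h(\xi_i''\mid\mathcal F)\ge h(\theta_i\zeta\mid\mathcal F)=h(\theta_i\zeta\mid\mathcal F,a_i)+I(a_i;\theta_i\zeta\mid\mathcal F).
$$
By Lemma 5, the first summand is $(N-\nu_{i-1})\mathbb Ea_i+O(1)$. The second is nonnegative, which suffices when $\delta_i=0$.

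When $\delta_i=1$, antenna $i$ belongs to a user in $S$, so $a_i$ is independent of $\mathcal F$. Also
$$
a_i=\big\lfloor\log(T\|\theta_i\zeta\|^2)\big\rfloor-\big\lfloor\log\|\zeta\|^2\big\rfloor .
$$
By (4) and Lemma 5, the last integer has entropy $O(1)$. Hence $I(a_i;\theta_i\zeta\mid\mathcal F)\ge\mathbb H(a_i)-O(1)$. This proves (11).

Summing (11) over $i=1,\dots,T$ gives
$$
h(Y\mid X_{S^c})\ge F_S(\kappa,p)+N\sum_j\mathbb Ea_j-O(1).
$$
By (5), Hadamard's inequality for $I+X^*X$, and Jensen's inequality given $a_j$,
$$
h(Y\mid X)\le N\sum_j\mathbb E\log(1+\|x_j\|^2)+O(1)\le N\sum_j\mathbb Ea_j+O(1).
$$
Subtracting proves Proposition B. ∎

## 7. Proofs of the main results

### Theorem 1

Relabel the users so that $w_1\ge\dots\ge w_K$, and put $w_{K+1}=0$. As in the coherent theory [14], write
$$
w\cdot R=\sum_k(w_k-w_{k+1})(R_1+\dots+R_k).\tag{13}
$$
The coefficients are nonnegative and sum to $\|w\|_\infty$.

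For $S=[k]$, the number $\nu_j$ counts how many of the $\min(j,N)$ smallest entries among $\kappa_1,\dots,\kappa_j$ are at most $k$. Summing it against $w_k-w_{k+1}$ gives $W_j$. So (6) yields
$$
\sum_k(w_k-w_{k+1})F_{[k]}(\kappa,p)=\sum_j\big[g_j\mathbb Ea_j+u_j\mathbb H(p_j)\big].\tag{14}
$$

If $u_j>0$, the Gibbs variational principle shows that the $j$-th term is maximized by $p_j(a)\propto e^{ag_j/u_j}$. The maximum is the $j$-th term of (1). If $u_j=0$, then $g_j\le0$ and the maximum is $0$. Thus the maximum of (14) over $(\kappa,p)$ is $\Phi(w)$.

The upper bound now follows from (13), (14) and Proposition A.

For the lower bound, take a maximizing triangular input. Successive decoding achieves $R_k=I(X_k;Y\mid X_{k+1},\dots,X_K)$. For these rates $R_1+\dots+R_k=I(X_{[k]};Y\mid X_{[k]^c})$. Apply Proposition B, (13) and (14).

Finally, let $R\in\overline{\mathcal C}$ and $R'_k=(R_k-2c)^+$. Given $w\ge0$, let $w'$ agree with $w$ on the support of $R'$ and vanish elsewhere. Then
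$$
w\cdot R'=w'\cdot R-2c\|w'\|_1\le\sup_{\tilde R\in\mathcal C_\triangle}w'\cdot\tilde R\le\sup_{\tilde R\in\mathcal C_\triangle}w\cdot\tilde R .
$$
The set $\mathcal C_\triangle$ is closed, convex and downward closed in $\mathbb R_+^K$. Hence $R'\in\mathcal C_\triangle$. ∎

### Corollary 2

Write $\psi_j$ for the $j$-th term of (1). Then
$$
\ell_{\kappa_j}g_j^+\le\psi_j\le\ell_{\kappa_j}g_j^++u_j\log(1+\ell_{\kappa_j}).\tag{15}
$$
By Theorem 1, the support function of $\mathcal C/\log P$ converges to $\max_\kappa\sum_j\alpha_{\kappa_j}g_j^+$, uniformly on bounded sets of $w\ge0$. The regions are convex and downward closed, so they converge in Hausdorff distance to the stated limit.

Now let all $\alpha_k=1$. We have $u_j=(w_{\kappa_j}-v)^+$, where $v$ is the $N$-th largest earlier weight, or $0$ if $j\le N$. Deleting an earlier entry increases $T-j$, does not decrease $u_j$, and does not increase $W_{j-1}$. So it does not decrease $g_j$.

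We may therefore delete all entries with $g_j\le0$. For the resulting schedule, telescoping gives
$$
\sum_jg_j^+=\sum_jg_j=(T-n)W_n .
$$
Put $q=\min(n,N)$. Then $(T-n)W_n$ is at most $q(T-q)$ times the average of the $q$ largest scheduled weights. Replacing $q$ by $\min(q,\lfloor T/2\rfloor)$ does not decrease this bound. The result is $T\,w\cdot d$ for one of the points $d$ in (3).

Conversely, each point $d$ in (3) comes from a schedule with $\sum_jg_j^+\ge\sum_jg_j=T\,w\cdot d$.

The convex hull of (3) contains $0$. It is downward closed, because zeroing a coordinate of one of these points gives a multiple, by a factor at most $1$, of another. Hence it equals the limit region. ∎

### Corollary 3

Take all weights equal to $1$, and let $\ell=\lfloor\log P\rfloor$. For $j>N$ we have $u_j=0$. For $j\le N$ we have $u_j=1$ and $g_j=T-2j+1$. Thus
$$
\psi_j=\begin{cases}g_j\ell+O(1),&g_j\ge1,\\ \log(1+\ell),&g_j=0,\\ O(1),&g_j\le-1.\end{cases}
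$$
All terms are nonnegative, so we sum over $j\le\min(M,N,T)$. The positive $g_j$ add up to $m(T-m)$. A zero occurs exactly when $(T+1)/2$ is an integer no larger than $\min(M,N)$. ∎

### Corollary 4

A triangular input uses at most $T$ antennas, which gives the first assertion.

If at most $T-1$ antennas are active in every block, then $r\le T-1$ in Section 5.2. The converse then holds with (1) restricted to schedules of length at most $T-1$. We show that this restriction can cost an unbounded amount.

Take $T$ single-antenna users. For an integer $x\to\infty$, put
$$
w_k=x^{k-T},\qquad\ell_k=\log P_k=x^{2(T-k+1)} .
$$
Then $\|w\|_\infty=1$ and $w_k\ell_k=x^{T-k+2}$.

In the schedule $(1,\dots,T)$ we have $u_k=(1-o(1))w_k$ and $W_{k-1}=O(w_k/x)$. By (15), each user $k<T$ contributes at least $(T-k-o(1))w_k\ell_k$. Taking $p_T$ uniform on $\{0,\dots,x\}$ in (14) shows that user $T$ contributes at least $(1-o(1))\log x-O(1)$. So the schedule $(1,\dots,T-1)$ loses an unbounded amount.

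Any other schedule of length at most $T-1$ first differs from $(1,\dots,T)$ at some position $k<T$. User $k$ is then absent or placed later. By (15), it contributes at most $(T-k-1+o(1))w_k\ell_k$, and the users $i>k$ together contribute $o(w_k\ell_k)$. The loss is at least $(1-o(1))w_k\ell_k$, which is again unbounded. ∎

## 8. Scope

The constant $c$ has not been optimized, and it depends on the dimensions and the fading law. Corollary 4 is a constant-gap analogue, for the whole region, of the Shamai–Marzetta conjecture; it does not decide their exact statement. For one user with $1<T<2\min(M,N)$, Corollary 3 identifies every unbounded term of the capacity, but not the limiting constant that [10] also asks for.
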